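\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[text={16.5cm,24.2cm},centering]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mac}{\mathcal C}
\newcommand{\oo}{\otimes}
\newcommand{\low}[2]{{#1}_{(#2)}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\nhol}{\overline{\mathrm{hol}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rot}{\mathrm{rot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE Mapping class group actions from Hopf monoids\\[.5ex] and pairs in involution}

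\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every Hopf monoid with invertible antipode in a symmetric monoidal category defines actions of framed mapping class groups. A pair in involution yields projective actions of the full mapping class groups of all compact oriented surfaces, and these are genuine actions if the pair is modular. In particular, the construction of Meusburger and Vo\ss\ extends to closed surfaces for every pivotal structure. For finite-dimensional Hopf algebras over an algebraically closed field of characteristic zero we prove the converse. If the framed action extends to any projective representation of the full mapping class group for one surface of large genus, then the Hopf algebra has a pair in involution.
\end{abstract}

\section{Introduction}

Constructions of mapping class group representations from a Hopf algebra usually start from a datum that trivialises the square of the antipode. In Lyubashenko's work \cite{Ly} this datum is part of a ribbon structure. In the string-net models of Runkel \cite{Ru} and of M\"uller, Schweigert, Woike and Yang \cite{MSWY} it is a pivotal structure.

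Meusburger and Vo\ss\ \cite{MV} showed that linearity, duals and finiteness conditions are not needed. For a pivotal Hopf monoid $(H,p)$ in a symmetric monoidal category $\mac$, they let the mapping class group of a surface of genus $g\geq 1$ with $n+1$ boundary components act on $H^{\oo 2(n+g)}$ by edge slides. Under the extra hypothesis $p^2=1$ they obtained actions for closed surfaces on an object of biinvariants. Hirmer and Meusburger \cite{HM} studied this object for involutive $H$.

In the linear setting, pivotality has been relaxed in several ways. Fuchs, Schaumann and Schweigert \cite{FSS} associate a framed modular functor to every finite tensor category. Ha\"ioun, Stewart and Sytilidis \cite{HSS} obtain oriented string-net theories from twisted pivotal structures. Halbig and Kr\"ahmer \cite{HK25} generalise the objects of \cite{MV,HM} to finite-dimensional Hopf algebras with a \emph{pair in involution} and prove that their isomorphism classes are topological invariants. Such a pair consists of a grouplike $p$ and a character $\chi$ with
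\[
S^2(h)=\chi^{-1}(\low h1)\,p^{-1}\low h2\, p\,\chi(\low h3).
\]
It is \emph{modular} if $\chi(p)=1$. Pivotal structures are the pairs with $\chi=\epsilon$.

In this article we weaken the first hypothesis of \cite{MV}, remove the second, and prove that what remains is necessary in the finite-dimensional case. Let $\Sigma$ be a connected oriented surface of genus $g\geq 0$ with $n+1\geq 1$ boundary components, $\xi$ a framing and $\Map_0(\Sigma,\xi)\subset\Map(\Sigma)$ its stabiliser.

\medskip\noindent
{\bf Theorem 1:} For every Hopf monoid $H$ in $\mac$ with invertible antipode, $\Map_0(\Sigma,\xi)$ acts on $H^{\oo 2(n+g)}$. It preserves a twisted Yetter-Drinfeld module structure for each boundary component.

\medskip\noindent
{\bf Theorem 2:} A pair in involution $(p,\chi)$ extends this action to a group homomorphism
$\Map(\Sigma)\to\Aut_{YD}(H^{\oo 2(n+g)})/\langle\chi(p)\rangle$. For $\chi=\epsilon$ it is the action by edge slides from \cite{MV}.

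\medskip
We compute the cocycle and prove a version for $r$-spin mapping class groups. To close a boundary component, we replace the unit and counit in the definition of the biinvariants by $p^2$ and $\chi^2$. This shift is a counterpart of the background charge in \cite{Ru,MSWY}.

\medskip\noindent
{\bf Theorem 3:} Let $\mac$ be finitely complete and cocomplete, and let $\Sigma'$ arise from $\Sigma$ by capping a boundary component. For every pair in involution, the action of Theorem 2 descends to a homomorphism $\Map(\Sigma')\to\Aut(H^{\oo 2(n+g)}_{inv})/\langle\chi(p)\rangle$. In particular, every pivotal Hopf monoid gives actions of the mapping class groups of all closed oriented surfaces.

\medskip
One may ask whether Theorem 2 needs any hypothesis. For the one-holed torus with its invariant framing it does not. Our main result answers the question in large genus.

\medskip\noindent
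{\bf Theorem 4:} Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero. There is a number $g_0=g_0(H)$ such that the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ has a pair in involution.
\item[(ii)] For all $\Sigma$ and $\xi$, the action of Theorem 1 extends to a projective representation of $\Map(\Sigma)$.
\item[(iii)] It does so for one framing of one surface of genus $g\geq g_0$ with connected boundary.
\end{enumerate}

The extension in (iii) is arbitrary: it need not respect gluing or the Yetter-Drinfeld module structure. To our knowledge no converse of this kind was known. Halbig \cite{Ha} found finite-dimensional Hopf algebras without pairs in involution, so Theorem 2 is false without a hypothesis.

Our proofs use no presentation of the mapping class group. We assign a morphism to two transverse systems of arcs by the rule that Kuperberg \cite{Ku} introduced for framed Heegaard diagrams. Since arcs have ends, no integrals are needed. We twist these morphisms with Hopf automorphisms, as L\'opez Neumann \cite{LN} does for sutured manifolds. For Theorem 4 we compute the trace of a mapping class that fixes all framings.

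Sections \ref{sec:hopf} to \ref{sec:map} collect the background on Hopf monoids, framings and mapping class groups. Section \ref{sec:label} constructs the morphisms for arc systems (Theorem 1), and Section \ref{sec:pairs} removes their dependence on the framing (Theorem 2). Section \ref{sec:closed} treats Dehn twists and closed surfaces (Theorem 3). Section \ref{sec:converse} contains the converse (Theorem 4).

\section{Background on Hopf monoids}\label{sec:hopf}

\subsection{Pairs in involution}

We fix a symmetric monoidal category $\mac$ with unit object $e$ and a Hopf monoid $H$ in $\mac$ with invertible antipode $S$. Formulas with elements and Sweedler indices abbreviate string diagrams.

A \emph{grouplike} is a comonoid morphism $p:e\to H$, and a \emph{character} is a monoid morphism $\chi:H\to e$. Their powers are convolution powers. They define automorphisms of the object $H$:
\begin{gather*}
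L_p(h)=ph,\qquad R_p(h)=hp,\qquad L_\chi(h)=\chi(\low h1)\low h2,\qquad R_\chi(h)=\low h1\chi(\low h2),\\
A_p=L_p^{-1}R_p,\qquad A_\chi=L_\chi^{-1}R_\chi .
\end{gather*}
The scalar $\chi(p)\in\Aut(e)$ acts naturally on all objects. We write $\doteq$ for equality up to a power of $\chi(p)$. The morphisms $L_p,R_p$ commute, and so do $L_\chi,R_\chi$. For $Y\in\{L_\chi,R_\chi\}$, $Z\in\{L_p,R_p\}$ and $*\in\{p,\chi\}$,
\begin{align}\label{eq:rel}
YZ=\chi(p)\,ZY,\qquad SL_*=R_*^{-1}S,\qquad SR_*=L_*^{-1}S .
\end{align}
The morphisms $A_p$, $A_\chi$, $S^2$ are commuting Hopf monoid automorphisms that fix $p$ and $\chi$.

\begin{definition}
For $r\geq0$, an {\bf $r$-pair} is a pair $(p,\chi)$ with $S^{2r}=A_pA_\chi$. A $1$-pair is called a {\bf pair in involution}.
\end{definition}

\begin{example}
The pair $(\eta,\epsilon)$ is an $r$-pair if and only if $S^{2r}=1_H$, so it is always a $0$-pair. The pair $(p,\epsilon)$ is a $1$-pair if and only if $p$ is pivotal in the sense of \cite{MV}. By Radford's formula for $S^4$, every finite-dimensional Hopf algebra has a $2$-pair \cite{Ra}.
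\end{example}

\subsection{Yetter-Drinfeld modules and biinvariants}

\begin{definition}
For $\omega\in\Z$, an {\bf $\omega$-twisted Yetter-Drinfeld module} is an object $M$ with a left action $\rhd$ and a left coaction $\delta(m)=\low m{-1}\oo\low m0$ such that
\[
\delta(h\rhd m)=\low h1\low m{-1}S^{2\omega+1}(\low h3)\oo\low h2\rhd\low m0 .
\]
For $\omega=0$ it is a {\bf Yetter-Drinfeld module}.
\end{definition}

For the rest of this section, $(p,\chi)$ is a pair in involution.

\begin{lemma}\label{lem:untwist}
If $(M,\rhd,\delta)$ is $\omega$-twisted, then $\rhd'=\rhd\circ(R_\chi^{-\omega}\oo1)$ and $\delta'=(R_p^{-\omega}\oo1)\circ\delta$ define a Yetter-Drinfeld module.
\end{lemma}
\begin{proof}
They are an action and a coaction, since $R_\chi$ is a monoid morphism and $R_p$ a comonoid morphism. From $S^{2\omega+1}(h)p^{-\omega}=p^{-\omega}S(A_\chi^\omega h)$ and $A_\chi^\omega R_\chi^{-\omega}=L_\chi^{-\omega}$ we get
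\[
\delta'(h\rhd'm)=\low h1\low m{-1}p^{-\omega}S(\low h4)\oo\chi^{-\omega}(\low h3)\,\low h2\rhd\low m0 .\qedhere
\]
\end{proof}

\begin{definition}\label{def:inv}
Let $M$ be a Yetter-Drinfeld module. Its {\bf twist} is $\Theta=\rhd\circ(R_p^{-1}R_\chi^{-1}\oo1)\circ\delta$. If $\mac$ is finitely complete and cocomplete, let $\iota$ be the equaliser of $\delta$ and $p^2\oo1_M$, and let $\pi$ be the coequaliser of $\rhd$ and $\chi^2\oo1_M$. The {\bf biinvariants} $M_{inv}$ are the image of $\pi\iota$.
\end{definition}

For $p^2=\eta$ and $\chi=\epsilon$ these are the biinvariants of \cite{MV}. In general they are the biinvariants of \cite{MV} for the action and coaction shifted by $\chi^{-2}$ and $p^{-2}$. By \cite[Lemma 2.10]{MV}, every automorphism $\phi$ of the Yetter-Drinfeld module $M$ therefore induces an automorphism of $M_{inv}$, and the latter is determined by $\pi\phi\iota$. The next lemma generalises the computation in \cite[Lemma 9.4]{MV}.

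\begin{lemma}\label{lem:theta}
In this situation $\pi\Theta\iota\doteq\pi\iota$. Suppose the structure on $M$ is the product of two commuting Yetter-Drinfeld module structures $(\rhd_i,\delta_i)$ with twists $\Theta_i$, that is,
\[
h\rhd m=\low h1\rhd_1(\low h2\rhd_2m),\qquad \delta(m)=m^1_{(-1)}m^2_{(-1)}\oo\low m0 ,
\]
where superscripts indicate the coaction. Then $\pi\Theta_1\iota\doteq\pi\Theta_2\iota$.
\end{lemma}
\begin{proof}
The first claim follows from $\delta\iota=p^2\oo\iota$ and $\pi\circ\rhd=\chi^2\oo\pi$. Together with the antipode axiom, these two identities also give
\[
\pi\circ\rhd_1=\pi\circ\rhd_2\circ(SL_\chi^2\oo1),\qquad \delta_1\iota=(L_p^2S\oo1)\,\delta_2\iota .
\]
Hence $\pi\Theta_1\iota=\pi\circ\rhd_2\circ(Y\oo1)\circ\delta_2\iota$, where by \eqref{eq:rel}
\[
Y=SL_\chi^2R_p^{-1}R_\chi^{-1}L_p^2S=R_\chi^{-2}L_pL_\chi R_p^{-2}S^2\doteq R_p^{-1}R_\chi^{-1}.\qedhere
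\]
\end{proof}

\section{Background on arcs and framings}\label{sec:arcs}

\subsection{Paths and cuts}

Let $\Sigma$ be a compact oriented surface, possibly disconnected, without closed components. We divide each boundary circle into two intervals, the \emph{baseline} and the \emph{rim}. We picture a baseline as horizontal, with the surface above it. Its right end is the \emph{base point}, and $V$ is the set of base points.

\begin{definition}
A {\bf path system} is a finite family of disjoint oriented properly embedded arcs with ends inside the baselines. A {\bf cut system} is such a family with ends inside the rims. A {\bf dual pair} $(b,c)$ consists of a path system and a cut system with the same index set such that
\begin{enumerate}
\item $c$ cuts $\Sigma$ into discs that contain one baseline each,
\item $b_i$ crosses $c_i$ once, from left to right, and misses $c_j$ for $j\neq i$.
\end{enumerate}
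\end{definition}

Arcs may be trivial or parallel, and isotopies may move their ends within the intervals. For a dual pair, $\Sigma$ is a regular neighbourhood of $b$ and the baselines, and $b$ cuts $\Sigma$ into discs that contain one rim each. Thus $b$ is a ribbon graph with one cilium per vertex and face, as in \cite{MV}, and a basis of $H_1(\Sigma,V)$. Dual pairs exist. If $\Sigma$ is connected of genus $g$ with $n+1$ boundary components, they have $2(n+g)$ paths.

A path system $a$ \emph{follows} a path system $b$ if it consists of \emph{strands}, each running closely parallel or antiparallel to a whole path of $b$, and of connecting pieces close to the baselines. If $b$ belongs to a dual pair, shrinking $\Sigma$ onto a thin neighbourhood of $b$ and the baselines shows that every path system is isotopic to one that follows $b$.

Each boundary component has a \emph{boundary path} $z$, which runs close to the rim, and a \emph{boundary cut} $z^*$, which runs close to the baseline. Both start next to the base point. One can add $z$ to any path system and $z^*$ to any cut system.

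\subsection{Framings}

We choose a metric and let arcs meet the boundary orthogonally. A \emph{framing} $\xi$ is a homotopy class of nowhere vanishing vector fields that equal the inward normal on $V$. Framings form a torsor over $H^1(\Sigma,V)=H^1(\Sigma,V;\Z)$. To obtain $\xi+f$, represent $f$ by a map $(\Sigma,V)\to(\mathbb R/\Z,0)$ and rotate $\xi$ clockwise by this many turns.

We prolong a path or cut $a$ backwards along its baseline or rim to the base point. The prolonged arc carries a vector field: the inward normal on the added part, and the tangent on $a$. Let $\theta_a$ be the counterclockwise angle from $\xi$ to this field, in units of half turns, chosen continuously and zero at the base point. For a transverse crossing $x$ of a path $a$ and a cut $c$ we set
\[
i(x)=\lceil\theta_a(x)-\theta_c(x)\rceil .
\]
This integer is even if and only if $a$ crosses $c$ from left to right. Let $\lambda_x\in H_1(\Sigma,V)$ be the class that runs along $a$ to $x$ and returns backwards along $c$. Replacing $\xi$ by $\xi+f$ adds $2f(\lambda_x)$ to $i(x)$.

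When we compute with paths, we represent $\xi$ by a field that is the inward normal on all baselines. Then $\theta_a$ is $0$ at the start of $a$ and is an odd integer $2\omega(a)+1$ at its end. Replacing $\xi$ by $\xi+f$ adds $f(a)$ to $\omega(a)$. So the numbers $\omega(b_i)$ for a dual pair can be chosen freely and determine $\xi$. We will often use the \emph{U-turn rule}: if a path descends to a baseline and rises again, $\theta$ changes by $+1$ if the path moves to the right, and by $-1$ if it moves to the left.

\section{Mapping class groups}\label{sec:map}

The group $\Map(\Sigma)$ consists of isotopy classes of orientation preserving diffeomorphisms that are the identity near the boundary. For a framing $\xi$ we define $k(\phi)\in H^1(\Sigma,V)$ by $\phi_*\xi=\xi+k(\phi)$. Then
\[
k(\phi\psi)=k(\phi)+\phi_*k(\psi),\qquad k(\phi)(a)=\omega(\phi^{-1}a)-\omega(a).
\]
In particular, $k(\phi)$ vanishes on the boundary circles. For $r\geq0$ we set
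\[
\Map_r(\Sigma,\xi)=\{\phi\mid k(\phi)\in rH^1(\Sigma,V)\}.
\]
This is the framed mapping class group for $r=0$ and the $r$-spin mapping class group for $r\geq1$. The latter has finite index, and $\Map_1(\Sigma,\xi)=\Map(\Sigma)$.

We write $T_\gamma$ for the Dehn twist along $\gamma$. Its handedness is fixed as follows: for a boundary component $\partial$, the map $T_\partial^{-1}$ puts a copy of $z$ in front of each path that starts on $\partial$. Let $\Sigma_g$ be the connected surface of genus $g$ with one boundary component, and let $\rot$ denote rotation numbers with respect to $\xi$. We use four known facts.

\begin{enumerate}
\item[(M1)] If $\Sigma'$ is obtained by capping $\partial$ with a disc, then $\Map(\Sigma)\to\Map(\Sigma')$ is surjective. Its kernel is generated by $T_\partial$ and the elements $T_{\gamma_1}T_{\gamma_2}^{-1}$ for which $\gamma_1,\gamma_2,\partial$ bound a pair of pants \cite[Sec.~3.6, 4.2]{FM}.
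\item[(M2)] The mapping class group of a compact connected surface of genus at least $3$ is perfect \cite[Sec.~5.1]{FM}.
\item[(M3)] For $g\geq2$, two framings of $\Sigma_g$ lie in the same orbit if and only if they have the same Arf invariant $\sum_i(\rot\,\alpha_i+1)(\rot\,\beta_i+1)\bmod 2$, where $\alpha_i,\beta_i$ is a geometric symplectic basis \cite{Ka}.
\item[(M4)] One has $k(T_\gamma)=\pm\rot(\gamma)f_\gamma$, where $f_\gamma$ is Poincar\'e dual to $\gamma$ and the sign is universal. The rotation numbers of the boundary curves of a subsurface add up to its Euler characteristic; see \cite{Ka}.
\end{enumerate}

By (M4) the boundary path of $\Sigma_g$ has $\omega(z)=-2g$. Suppose non-separating curves $\gamma,\gamma'$ in $\Sigma_g$ bound a subsurface of genus one. Then we call $\Psi=T_\gamma T_{\gamma'}^{-1}$ a \emph{small bounding pair map}. It acts trivially on homology, and by (M4) it has $k(\Psi)=\pm2f_\gamma$, independently of $\xi$.

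\section{Hopf monoid labelled arcs}\label{sec:label}

\subsection{Holonomies}

We fix a grouplike $p$ and a character $\chi$, for now without conditions. A \emph{decoration} of $\Sigma$ is a triple $s=(\xi,u,v)$ of a framing and two classes $u,v\in H^1(\Sigma,V)$. We abbreviate $(\xi,0,0)$ to $\xi$. For an arc system $a$, the object $H^{\oo a}$ has one factor per arc. An expression such as $R_p^{f(a)}$ denotes the tensor product of the morphisms $R_p^{f(a_i)}$.

\begin{definition}
For a path system $a$ transverse to a cut system $c$, the morphism $K_s(a,c):H^{\oo c}\to H^{\oo a}$ is the following composite.
\begin{enumerate}
\item Comultiply the label of each cut over its crossings, in their order along the cut.
\item At each crossing $x$, apply $\Lambda_x=S^{i(x)}A_p^{u(\lambda_x)}A_\chi^{v(\lambda_x)}$.
\item Multiply the labels of the crossings on each path, in their order along the path.
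\end{enumerate}
Cuts without crossings contribute $\epsilon$, and paths without crossings contribute $\eta$.
\end{definition}

This definition is self-dual. It is unchanged if we reverse the orientation of $\Sigma$, pass to $\mac^{op}$, exchange baselines with rims, paths with cuts and $p$ with $\chi$, and replace $(u,v)$ by $(-v,-u)$.

\begin{lemma}
$K_s(a,c)$ depends only on the isotopy classes of $a$ and $c$.
\end{lemma}
\begin{proof}
In a generic isotopy, the crossing pattern changes only at tangencies of a path and a cut. There two crossings appear or vanish. They are consecutive on both arcs and have the same class $\lambda$. At the tangency $\theta_a-\theta_c$ is an integer $j$, and the two indices are $j$ and $j+1$. The arcs pass the crossings in the same order if $j$ is even, and in opposite orders if $j$ is odd. In every case the two crossings contribute $S^j(\low h1S(\low h2))$ or $S^j(S(\low h1)\low h2)$, up to a Hopf automorphism. Both equal $\eta\epsilon(h)$.
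\end{proof}

Suppose $a$ follows $b$. On a strand $\zeta$ along $b_i$, the difference $\theta_a-\theta_{b_i}$ is an integer, the \emph{exponent} $d(\zeta)$. Let $\lambda_\zeta$ be the class that runs along $a$ to $\zeta$ and returns backwards along $b_i$. We define $F(a,b):H^{\oo b}\to H^{\oo a}$ in three steps. Comultiply the label of $b_i$ over its strands, ordered from the right of $b_i$ to its left. Apply $\Lambda_\zeta=S^{d(\zeta)}A_p^{u(\lambda_\zeta)}A_\chi^{v(\lambda_\zeta)}$ on each strand. Then multiply along $a$.

\begin{lemma}\label{lem:strand}
If $a$ follows $b$, then $K(a,c')=F(a,b)K(b,c')$ for every cut system $c'$. Consequently, for every dual pair $(b,c)$ and all $a,c'$,
\begin{align}\label{eq:comp}
K(a,c')=K(a,c)\,K(b,c)^{-1}K(b,c').
\end{align}
\end{lemma}
\begin{proof}
If $a$ is close enough to $b$ and the baselines, its crossings with $c'$ are the pairs $(\zeta,x)$ of a strand along some $b_i$ and a crossing $x$ of $b_i$ with $c'$. Angles and homology classes add, so $\Lambda_{(\zeta,x)}=\Lambda_\zeta\Lambda_x$. At $x$, the cut meets the strands from right to left exactly when $i(x)$ is even. The strand $\zeta$ meets the crossings in the same order as $b_i$ exactly when $d(\zeta)$ is even.

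In $F(a,b)K(b,c')$, exchange the product along each $b_i$ with the subsequent coproduct, using the bimonoid axiom. Then move $\Lambda_x$ through the coproducts and $\Lambda_\zeta$ through the products. Odd powers of $S$ reverse the order and even powers preserve it. So the result is $K(a,c')$.

For a dual pair, $K(b,c)$ is a tensor product of automorphisms $\Lambda_x$. Taking $c'=c$ gives $F(a,b)=K(a,c)K(b,c)^{-1}$, and \eqref{eq:comp} follows.
\end{proof}

\begin{proposition}\label{prop:M}
There is an object $M(s)=M(\Sigma,s)$ with morphisms $\hol_a:M(s)\to H^{\oo a}$ and $j_c:H^{\oo c}\to M(s)$ for all path and cut systems, such that $\hol_aj_c=K_s(a,c)$ and such that $\hol_b$ and $j_c$ are invertible for each dual pair $(b,c)$. It is unique up to unique isomorphism. If $a$ follows $b$, then
\begin{align}\label{eq:follow}
\hol_a=F(a,b)\,\hol_b .
\end{align}
\end{proposition}
\begin{proof}
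Fix a dual pair $(b^0,c^0)$. Set $M(s)=H^{\oo c^0}$, $\hol_a=K(a,c^0)$ and $j_c=K(b^0,c^0)^{-1}K(b^0,c)$. By \eqref{eq:comp} we have $\hol_aj_c=K(a,c)$, and $j_cK(b,c)^{-1}\hol_b=1$ for each dual pair. This gives invertibility. Any other solution is identified with this one by $j_{c^0}$. Lemma \ref{lem:strand} gives \eqref{eq:follow}.
\end{proof}

Since $K_{\phi_*s}(\phi a,\phi c)=K_s(a,c)$, each mapping class $\phi$ defines a unique isomorphism
\begin{align}\label{eq:Mphi}
M(\phi):M(s)\to M(\phi_*s)\qquad\text{with}\qquad \hol_aM(\phi)=\hol_{\phi^{-1}a},\qquad M(\phi)j_c=j_{\phi c}.
\end{align}
By uniqueness, $M(\phi\psi)=M(\phi)M(\psi)$.

\subsection{Module and comodule structures}

For each boundary component we define $\delta:M(s)\to H\oo M(s)$ and $\rhd:H\oo M(s)\to M(s)$ by
\begin{align}\label{eq:bdry}
(1\oo\hol_a)\,\delta=\hol_{z\sqcup a},\qquad \rhd\circ(1\oo j_c)=j_{z^*\sqcup c}.
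\end{align}
We impose these identities for one dual pair. By \eqref{eq:follow} and its dual they then hold for all $a$ and $c$.

\begin{lemma}\label{lem:bdry}
These morphisms are a coaction and an action. Number the ends of a path system $a$ on the baseline from right to left. Under $\hol_a$, the element $h$ acts on the label $x$ of the path $a_i$ with the $l$th end by
\begin{align}\label{eq:act}
x\mapsto\low hl\,x\ \text{ at its start},\qquad x\mapsto x\cdot S^{2\omega(a_i)+1}A_p^{u(a_i)}A_\chi^{v(a_i)}(\low hl)\ \text{ at its end}.
\end{align}
The structures for distinct boundary components commute. For $u=v=0$, each of them is an $\omega(z)$-twisted Yetter-Drinfeld module structure.
\end{lemma}
\begin{proof}
By \eqref{eq:follow}, doubling $z$ applies $\Delta$ to its label and deleting $z$ applies $\epsilon$. So $\delta$ is a coaction, and dually $\rhd$ is an action. The cut $z^*$ meets the ends of $a$ from right to left with $\theta_{z^*}=1/2$. Hence $(i(x),\lambda_x)$ is $(0,0)$ at a start and $(2\omega(a_i)+1,[a_i])$ at an end. This is \eqref{eq:act}.

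Now apply \eqref{eq:act} to $z\sqcup b$, where $b$ belongs to a dual pair. The path $z$ has the first and the last end on its own baseline, which gives the Yetter-Drinfeld condition. It has no ends on other baselines, so $\delta$ commutes with the other actions. The actions commute with each other by \eqref{eq:act}, and dually so do the coactions.
\end{proof}

\begin{theorem}\label{th:framed}
The morphisms $M(\phi)$ define an action of $\Map_0(\Sigma,\xi)$ on $M(\xi)$ that preserves the twisted Yetter-Drinfeld module structures of all boundary components.
\end{theorem}
\begin{proof}
Mapping classes fix $z$ and $z^*$, so this follows from \eqref{eq:Mphi} and \eqref{eq:bdry}.
\end{proof}

The object $M(\xi)$ does not involve $p$ or $\chi$, so this proves Theorem 1.

\section{Mapping class group actions from pairs}\label{sec:pairs}

We now show that $p$ absorbs changes of $u$, and $\chi$ absorbs changes of $v$. Fix a dual pair $(b,c)$ and set $\langle f',f\rangle=\sum_if'(c_i)f(b_i)$.

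\begin{lemma}\label{lem:PX}
For $f\in H^1(\Sigma,V)$ there are unique isomorphisms $P_f:M(\xi,u,v)\to M(\xi,u+f,v)$ and $X_f:M(\xi,u,v)\to M(\xi,u,v+f)$ such that, for all $a$ and $c'$,
\begin{align}\label{eq:PX}
\hol_aP_f=R_p^{f(a)}\hol_a,\qquad X_fj_{c'}=j_{c'}R_\chi^{f(c')}.
\end{align}
They satisfy $X_{f'}P_f=\chi(p)^{\langle f',f\rangle}P_fX_{f'}$. If $f$ vanishes on the boundary circles, they commute with all actions and coactions.
\end{lemma}
\begin{proof}
Let $\lambda_i^L$ be the class that runs from a base point to the left side of $c_i$, inside one of the discs of $\Sigma\setminus c$, and returns backwards along $c_i$. Define $\lambda_i^R$ in the same way. Then $\lambda_i^L-\lambda_i^R=[b_i]$.

Let a path $a$ meet $c$ in $x_1,\dots,x_t$. Write $\lambda^{in}_l$ and $\lambda^{out}_l$ for the classes just defined that belong to the sides on which $a$ enters and leaves $x_l$. Between crossings the path stays in one disc, so
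\[
\lambda_{x_1}=\lambda_1^{in},\qquad\lambda_{x_{l+1}}-\lambda_{x_l}=\lambda^{in}_{l+1}-\lambda^{out}_l,\qquad\lambda_{x_t}=[a]+\lambda_t^{out}.
\]
If $t=0$, then $[a]=0$. Replacing $u$ by $u+f$ changes the product $w_1\cdots w_t$ of the crossing labels into
\[
\prod_lp^{-f(\lambda_{x_l})}w_l\,p^{f(\lambda_{x_l})}=\Big(\prod_lp^{-f(\lambda_l^{in})}w_l\,p^{f(\lambda_l^{out})}\Big)p^{f(a)} .
\]
The path enters on the left exactly when the index is even. So for both parities, the factors in brackets arise by applying $Z_i=L_p^{-f(\lambda_i^L)}R_p^{f(\lambda_i^R)}$ to the label of $c_i$. With $Z=\bigotimes_iZ_i$ we have shown
\[
K_{(\xi,u+f,v)}(a,c)=R_p^{f(a)}K_{(\xi,u,v)}(a,c)\,Z .
\]
Hence $P_fj_c=j_cZ^{-1}$ defines the required morphism $P_f$. The morphism $X_f$ is dual to it. The total power of $p$ in $Z_i^{-1}$ is $f(b_i)$, so \eqref{eq:rel} gives the commutator.

By \eqref{eq:act}, $P_f$ commutes with the actions. By \eqref{eq:bdry} it commutes with $\delta$ if $f(z)=0$. The claims for $X_f$ are dual.
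\end{proof}

Let $(p,\chi)$ be an $r$-pair. The decorations $(\xi,u+f,v+f)$ and $(\xi+rf,u,v)$ give the same morphisms $\Lambda_x$, and hence the same object $M$. We obtain isomorphisms
\[
U_f=P_fX_f:M(\xi)\to M(\xi+rf).
\]
For $\phi\in\Map_r(\Sigma,\xi)$ we write $k_r(\phi)=k(\phi)/r$ if $r\geq 1$, and $k_0(\phi)=0$.

\begin{theorem}\label{th:pair}
For an $r$-pair $(p,\chi)$ and $\phi\in\Map_r(\Sigma,\xi)$, the automorphism $\rho(\phi)=U_{-k_r(\phi)}M(\phi)$ of $M(\xi)$ commutes with all actions and coactions. It equals $M(\phi)$ on $\Map_0(\Sigma,\xi)$, and
\[
\rho(\phi)\rho(\psi)=\chi(p)^{\langle k_r(\phi),\,\phi_*k_r(\psi)\rangle}\rho(\phi\psi).
\]
\end{theorem}
\begin{proof}
The first claim holds because $k_r(\phi)$ vanishes on the boundary circles, and the second because $U_0=1$. By \eqref{eq:PX}, the morphisms $P_f$ and $X_f$ are additive in $f$, and $M(\phi)U_f=U_{\phi_*f}M(\phi)$. Lemma \ref{lem:PX} gives $U_{f'}U_f=\chi(p)^{\langle f',f\rangle}U_{f'+f}$. Insert this into
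$\rho(\phi)\rho(\psi)=U_{-k_r(\phi)}U_{-\phi_*k_r(\psi)}M(\phi\psi)$
and use the cocycle identity for $k$.
\end{proof}

For $r=1$, Theorem \ref{th:pair} and Lemma \ref{lem:untwist} give the first statement of Theorem 2. For the second, we regard paths with reversed orientation as edges, because \cite{MV} compose from right to left.

\begin{proposition}\label{prop:MV}
Let $(H,p)$ be pivotal, and set $\nhol_a=R_p^{-\omega(a)}\hol_a$. In the coordinates $\nhol_b$ of a dual pair, the structures $(\rhd',\delta')$ are the vertex and face structures of \cite{MV}. Every sequence of edge slides and reversals from $b$ to $\phi^{-1}b$ that avoids the cilia induces $\rho(\phi)$.
\end{proposition}
\begin{proof}
Here $X_f=1$, so $\nhol_aU_f=\nhol_a$ and $\nhol_a\rho(\phi)=\nhol_{\phi^{-1}a}$. It remains to compute the changes of coordinates with \eqref{eq:follow}.

The reverse of a path $\alpha$ is a strand of exponent $-2\omega(\alpha)-1$ and has $\omega=-\omega(\alpha)-1$. So reversal acts on labels by $x\mapsto S^{-1}(x)p$, which is the involution of \cite{MV}. Next, replace a path $\beta$ by the path that runs along the right side of $\alpha$ and then along $\beta$. Its exponents are $0$ and $2\omega(\alpha)$, and it has $\omega=\omega(\alpha)+\omega(\beta)$. So the labels change by $x\oo x'\mapsto\low x2\oo\low x1x'$. This is the slide of \cite[Def.~6.1]{MV}, and all other slides are defined from it by reversals and inversion. Adding a trivial path and deleting a path likewise give $\eta$ and $\epsilon$.

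The same computation for the strands of $z$ identifies $\delta'$ with the face coaction. By \eqref{eq:act}, the action is $x\mapsto\low hlx$ at starts and $x\mapsto xS(\low hl)$ at ends. This is the vertex action.
\end{proof}

\section{Twists and closed surfaces}\label{sec:closed}

\subsection{Cutting along an arc}

Let $\kappa$ be an embedded arc from the baseline of a boundary component $\partial$ to its rim. Cutting along $\kappa$ gives a surface $\Sigma^\kappa$ in which $\partial$ is replaced by two components $\partial_1,\partial_2$. Their baselines are the right and the left part of the old one. A dual pair for $\Sigma^\kappa$ whose ends avoid $\kappa$ is a dual pair for $\Sigma$. We use this to identify the decorations of the two surfaces. We write $\omega,\omega_1,\omega_2$ for the values of $\omega(\cdot)$ on the boundary paths $z,z_1,z_2$.

\begin{lemma}\label{lem:cut}
There is an isomorphism $M(\Sigma^\kappa,\xi)\cong M(\Sigma,\xi)$ that intertwines $\rho(\phi)$ for all $\phi\in\Map_r(\Sigma^\kappa,\xi)$. One has $\omega=\omega_1+\omega_2$ and
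\[
h\rhd m=\low h1\rhd_1(\low h2\rhd_2m),\qquad\delta(m)=m^1_{(-1)}S^{2\omega_1}(m^2_{(-1)})\oo\low m0 .
\]
\end{lemma}
\begin{proof}
For every decoration, identify the two objects by $\hol_b$ for a common dual pair. The morphisms $F(a,b)$ agree on the two surfaces. So the identification respects $\hol_a$ for all $a$ in $\Sigma^\kappa$, and hence it respects $M(\phi)$ and $P_f$.

For a cut that starts on $\partial_2$, the two prolongations to a base point differ by the loop $\partial_1$. So the two versions of $j_c$ differ on such factors by a monomial in $S^2,A_p,A_\chi$. It commutes with $R_\chi$ and depends only on the decoration along $\partial_1$. The two classes of a cut differ by a multiple of $[\partial_1]$. Therefore the identification respects $X_f$ when $f(\partial_1)=0$, and thus it respects $\rho(\phi)$.

The formula for $\rhd$ follows from \eqref{eq:act}. The path $z$ is isotopic to $z_1$ followed by $z_2$, with exponents $0$ and $2\omega_1$ by the U-turn rule. This gives the formulas for $\omega$ and $\delta$.
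\end{proof}

If $\Sigma^\kappa$ is disconnected, then $M(\Sigma^\kappa,\xi)$ is the tensor product of the objects for its components.

\subsection{Boundary twists}

For the rest of this section, $(p,\chi)$ is a pair in involution.

\begin{proposition}\label{prop:twist}
For each boundary component $\partial$ one has $\rho(T_\partial)\doteq\Theta$, where $\Theta$ is the twist of the Yetter-Drinfeld module structure $(\rhd',\delta')$ at $\partial$.
\end{proposition}
\begin{proof}
Set $w=\omega(z)+1$. For an arc $a$, let $\nu_0(a)\in\{0,1\}$ indicate whether it starts on $\partial$, and $\nu_1(a)$ whether it ends there. Then $f=w(\nu_0-\nu_1)$ is a class in $H^1(\Sigma,V)$.

The system $T_\partial^{-1}a$ follows $z\sqcup a$. Its strands along $z$, from right to left, belong to the ends of $a$ on the baseline, from right to left. By the U-turn rule, the exponent is $0$ on an initial strand along $z$, it is $2w\nu_0(a_i)$ on the strand along $a_i$, and it is $2w\nu_0(a_i)+2\omega(a_i)+1-2w$ on a final strand along $z$. With \eqref{eq:follow} and \eqref{eq:act} we obtain $k(T_\partial)=f$ and
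\[
\hol_aM(T_\partial)=S^{2w\nu_0(a)}\hol_aW,\qquad W=\rhd\circ(S^{-2w}\oo1)\circ\delta .
\]

Next we compute $U_f$. Let $\hat p=\rhd\circ(p\oo1)$ and $\hat\chi=(\chi\oo1)\circ\delta$. Formula \eqref{eq:act} and its dual give
\[
\hol_a\hat p=L_p^{\nu_0(a)}R_p^{-\nu_1(a)}\hol_a,\qquad\hat\chi j_c=j_cL_\chi^{\nu_0(c)}R_\chi^{-\nu_1(c)} .
\]
A crossing $x$ of $a_i$ and $c_l$ has $f(\lambda_x)=w\nu_0(a_i)-w\nu_0(c_l)$. Therefore
\[
\hol_aX_fj_c=A_\chi^{w\nu_0(a)}K_\xi(a,c)A_\chi^{-w\nu_0(c)}R_\chi^{f(c)}=A_\chi^{w\nu_0(a)}\hol_a\hat\chi^wj_c .
\]
Composing with $R_p^{f(a)}$ gives $\hol_aU_f=S^{2w\nu_0(a)}\hol_a\hat p^w\hat\chi^w$. Thus $\rho(T_\partial)\doteq\hat\chi^{-w}\hat p^{-w}W$. Since $\rho(T_\partial)$ commutes with $\hat\chi$,
\[
\rho(T_\partial)\doteq\hat p^{-w}W\hat\chi^{-w}=\rhd\circ(L_p^{-w}S^{-2w}L_\chi^{-w}\oo1)\circ\delta\doteq\rhd\circ(R_p^{-w}R_\chi^{-w}\oo1)\circ\delta\doteq\Theta.\qedhere
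\]
\end{proof}

\begin{theorem}\label{th:closed}
Let $\mac$ be finitely complete and cocomplete, and let $\Sigma'$ be obtained by capping $\partial$. Let $M(\xi)_{inv}$ be the biinvariants of $(\rhd',\delta')$ at $\partial$. Then $\rho$ induces a group homomorphism
\[
\Map(\Sigma')\to\Aut(M(\xi)_{inv})/\langle\chi(p)\rangle .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{th:pair}, $\rho$ induces such a homomorphism on $\Map(\Sigma)$. We check that it kills the generators in (M1). For $T_\partial$ this follows from Proposition \ref{prop:twist} and Lemma \ref{lem:theta}.

If $\gamma_1,\gamma_2,\partial$ bound a pair of pants, then $\gamma_1,\gamma_2$ are parallel to the new boundary components of some $\Sigma^\kappa$. Set $A=A_\chi^{\omega_1}$. By Lemma \ref{lem:cut}, the structure $(\rhd',\delta')$ is the product of $(\rhd_1',\delta_1')$ and
\[
\big(\rhd_2'\circ(A^{-1}\oo1),\ (A\oo1)\circ\delta_2'\big).
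\]
Since $A$ is a Hopf automorphism that fixes $p$ and $\chi$, the latter is a Yetter-Drinfeld module structure with the same twist as $(\rhd'_2,\delta_2')$. Proposition \ref{prop:twist} for $\Sigma^\kappa$ and Lemma \ref{lem:theta} now give $\pi\rho(T_{\gamma_1})\iota\doteq\pi\rho(T_{\gamma_2})\iota$.
\end{proof}

This proves Theorem 3. By Proposition \ref{prop:MV}, the case $\chi=\epsilon$, $p^2=\eta$ is Theorem 3 of \cite{MV}.

\begin{example}
Let $G$ be a group, viewed as a Hopf monoid in $\mathrm{Set}$, and let $p$ be central. For $\Sigma_g$, the coaction $\delta'$ is given by $p^{2g}$ times the boundary word. So the mapping class group of the closed surface acts on
\[
\Big\{(a_1,b_1,\dots,a_g,b_g)\in G^{2g}\ \Big|\ \prod_i[a_i^{-1},b_i]=p^{2-2g}\Big\}\Big/G .
\]
For $g=2$ this is the untwisted moduli space exactly when $p^2=1$. This explains the condition found in \cite[Ex.~9.6]{MV}.
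\end{example}

\section{Necessity of pairs in involution}\label{sec:converse}

In this section, $H$ is a Hopf algebra of finite dimension $d$ over an algebraically closed field $\F$ of characteristic zero. We use three standard results on finite-dimensional Hopf algebras \cite{Ra}: the antipode has finite order, every biideal is a Hopf ideal, and the algebra is free over each Hopf subalgebra (Nichols--Zoeller).

Let $\ell$ be the order of $S^2$. The $\ell$-pair $(\eta,\epsilon)$ gives a linear representation $\rho_\xi:\phi\mapsto M(\phi)$ of $\Map_\ell(\Sigma,\xi)$. It depends only on $\xi$ modulo $\ell$.

Yetter-Drinfeld modules are the modules over the Drinfeld double $D$, a finite-dimensional quasitriangular Hopf algebra. It is spanned by products $hf$ with $h\in H$ and $f\in H^*$, where $f$ acts by $(f\oo1)\delta$. Its grouplikes are the products $p\chi$. Its antipode satisfies $S_D^2(hf)=S^2(h)(f\circ S^{-2})$.

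If $\ell$ divides $q$, then $N=M(\Sigma_q,\xi)$ is a $D$-module, because $\omega(z)=-2q$. Let $\sigma$ be the automorphism of $N$ that applies $S^2$ to all tensor factors. It satisfies $\sigma x\sigma^{-1}=S_D^2(x)$ on $N$ for all $x\in D$.

\subsection{A trace obstruction}

Let $\tau\in H^*$ be the character of the regular module. Define $t\in H$ by $f(t)=\Tr(h\mapsto\low h1f(\low h2))$ for $f\in H^*$, and set $E=d^{-2}\tau t\in D$.

\begin{lemma}\label{lem:E}
The element $E$ is an idempotent with $\epsilon(E)=1$ and $S_D^2(E)=E$. For $N$ as above, $EN$ contains a non-zero vector fixed by $\sigma$.
\end{lemma}
\begin{proof}
The functional $\tau$ is a trace, is invariant under $S^2$ and has $\tau(1)=d$. Since $H\oo H$ is a free module of rank $d$, we have $\tau^2=d\tau$. Dually, $t$ is cocommutative, $S^2(t)=t$, $\epsilon(t)=d$ and $t^2=dt$. Cocommutativity makes $\low t1\oo\low t2\oo\low t3$ cyclically invariant. So on every Yetter-Drinfeld module
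\[
\tau t\cdot m=\tau\big(\low m{-1}S(\low t3)\low t1\big)\,\low t2\rhd\low m0=\tau\big(\low m{-1}S(\low t1)\low t2\big)\,\low t3\rhd\low m0=t\tau\cdot m .
\]
This proves the first claim. The vector $\Omega=1\oo\dots\oo1$ is coinvariant and fixed by $\sigma$. So $E\Omega=d^{-1}t\rhd\Omega$ is fixed by $\sigma$, and $\epsilon\oo\dots\oo\epsilon$ takes the value $1$ on it.
\end{proof}

The first part of the next lemma is well known; compare \cite{Br}.

\begin{lemma}\label{lem:unip}
Let $g\geq5$. Every multitwist in $\Map_\ell(\Sigma_g,\xi)$ acts under $\rho_\xi$ with roots of unity as eigenvalues. Moreover, there is a positive multiple $q_0$ of $\ell$, depending only on $H$, such that $\rho_\xi(\Psi^{q_0})$ is unipotent for every small bounding pair map $\Psi$.
\end{lemma}
\begin{proof}
Induce $\rho_\xi$ to a finite-dimensional representation of $\Map(\Sigma_g)$. Every simple closed curve $\gamma$ is a boundary curve of a subsurface of genus at least $3$. The mapping class group of this subsurface contains $T_\gamma$, commutes with it, and is perfect by (M2). So $T_\gamma$ has determinant $1$ on each of its generalised eigenspaces, and its eigenvalues are roots of unity. The same then holds for products of commuting twists.

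Fix one small bounding pair map $\Psi_0$ of $\Sigma_5$. There are finitely many framings modulo $\ell$, so some $q_0$ works for $\Psi_0$ and all framings. For any small bounding pair map $\Psi$ of $\Sigma_g$, the classification of surfaces gives an arc $\kappa$ with $\Sigma_g^\kappa\cong\Sigma_5\sqcup\Sigma_{g-5}$ such that $\Psi$ corresponds to $\Psi_0$. Now apply Lemma \ref{lem:cut}.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $q$ be a positive multiple of $q_0$, and let $g\geq\max(5,q+2)$. Suppose the action of $\Map_0(\Sigma_g,\xi)$ extends to a projective representation of $\Map(\Sigma_g)$. Then $\sigma E=E$ on $N=M(\Sigma_q,\xi')$ for every framing $\xi'$.
\end{proposition}
\begin{proof}
1.~We choose a dual pair $(b,c)$ for $\Sigma_g$ whose path ends appear from left to right in the order
\[
b^{rest},\quad\text{start of }\beta,\quad\text{end of }\alpha,\quad b^N,\quad\text{end of }\beta,\quad\text{start of }\alpha .
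\]
Here $b^N$ is a chord diagram for $\Sigma_q$, and $b^{rest}$ is one for $\Sigma_{g-q-1}$. For $w\in\{0,1\}$, let $\xi_w$ be a framing that agrees with $\xi'$ on $b^N$ and has $\omega(\alpha)=w-1$. As $g-q-1\geq1$, we can choose it on $b^{rest}$ so that it has the Arf invariant of $\xi$. By (M3), both $\xi_0$ and $\xi_1$ lie in the orbit of $\xi$.

2.~View the handles of $b^N$ as attached by a connected sum along a disc above the baseline. Let $\gamma$ be the loop that runs from this disc to the right, across $\beta$, and returns along the inner side of $\alpha$. Let $\Phi$ push the disc once around $\gamma$. It is a multitwist, supported in a subsurface $\Sigma^\Phi$ of genus $q$ whose two boundary curves are homologous to $\gamma$. It acts trivially on homology. For a suitable rotation of the disc, $\Phi b$ arises from $b$ in two steps.

First, each path $a$ of $b^N$ is replaced by the path that runs along the inner side of $\alpha$, then along $a$, and then back along $\alpha$. By the U-turn rule its exponents are $0$, $2w$ and $2\omega(a)+1$, and $\omega(a)$ is unchanged. The new strands lie on the left of $\alpha$, and the one closest to $\alpha$ belongs to the rightmost end of $b^N$. By \eqref{eq:follow} and \eqref{eq:act}, the labels of $\alpha$ and $b^N$ change by
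\[
x\oo m\mapsto\low x1\oo\low x2\rhd\sigma^wm .
\]

The block $b^N$ now lies to the right of the end of $\beta$. In the second step, $\beta$ is prolonged backwards along the boundary path of this block. The new strand has the odd exponent $j=2\omega(\beta)+1+4q$, so $\omega(\beta)$ increases by $2q$. Hence $k(\Phi^{-1})=\pm2qf_\gamma$, and this holds for every framing. In the coordinates $\hol_b$, the operator $\rho_{\xi_w}(\Phi^{-1})$ is the identity on $b^{rest}$. On the labels of $\alpha$, $b^N$, $\beta$ it is
\[
x\oo m\oo x'\mapsto\low x1\oo\low{m'}0\oo x'S^j(\low{m'}{-1}),\qquad m'=\low x2\rhd\sigma^wm .
\]
The partial trace over $x$ replaces $\low x2$ by $t$. The partial trace over $x'$ applies $\tau$ to $\low{m'}{-1}$, since $S^j$ is an anti-automorphism. Thus
\begin{align}\label{eq:trace}
\Tr\,\rho_{\xi_w}(\Phi^{-1})=d^{2(g-q)}\,\Tr_N(E\sigma^w).
\end{align}

3.~The complement of $\Sigma^\Phi$ has positive genus. So it supports a small bounding pair map $\Psi$ whose curves are homologous to $\gamma$. After inverting $\Psi$ if necessary, the multitwist $\phi=\Phi^{-1}\Psi^q$ has $k(\phi)=0$ for every framing. By Lemma \ref{lem:unip}, $\rho_{\xi_w}(\Psi^q)$ is unipotent. It commutes with $\rho_{\xi_w}(\Phi^{-1})$, so \eqref{eq:trace} is also the trace of $\rho_{\xi_w}(\phi)$.

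Write $\xi=(\psi_w)_*\xi_w$. Then $\psi_w\phi\psi_w^{-1}$ lies in $\Map_0(\Sigma_g,\xi)$, and $M(\psi_w)$ conjugates $\rho_{\xi_w}(\phi)$ to its action. The two elements for $w=0,1$ are conjugate in $\Map(\Sigma_g)$. By the hypothesis, $\rho_{\xi_0}(\phi)$ and $\rho_{\xi_1}(\phi)$ are therefore conjugate up to a scalar. By Lemma \ref{lem:unip} this scalar is a root of unity.

All these traces are algebraic numbers, which we embed in $\mathbb C$. From \eqref{eq:trace} we get
\[
|\Tr(\sigma|_{EN})|=\dim EN .
\]
As $\sigma$ has finite order, it is a scalar on $EN$. By Lemma \ref{lem:E} the scalar is $1$.
\end{proof}

\subsection{Construction of the pair}

Let $\tilde D=D\rtimes\F[\Z/\ell]$ be obtained by adjoining a grouplike $\varsigma$ of order $\ell$ that implements $S_D^2$. The modules $N$ above are $\tilde D$-modules, with $\varsigma$ acting as $\sigma$. Another $\tilde D$-module is $D^{ad}$, the space $D$ with the adjoint action and with $\varsigma$ acting as $S_D^2$.

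\begin{lemma}\label{lem:ad}
There is a framing $\xi'$ such that $Q=M(\Sigma_{q_0},\xi')$ admits an embedding $D^{ad}\to Q\oo Q^*$ of $\tilde D$-modules.
\end{lemma}
\begin{proof}
Take a chord diagram whose three rightmost ends are, from right to left, the start of $\alpha$, the start of $\beta$ and the end of $\alpha$. Choose $\omega(\alpha)=0$. Cut along the short arc $\kappa$ from the baseline to the rim just left of these ends. Then $z_1$ is parallel to $\alpha$, so $\omega_1=0$ and $\omega_2=-2q_0$. By Lemma \ref{lem:cut}, $Q$ carries two commuting representations $\mu_1,\mu_2$ of $D$, and $y\in D$ acts on $Q$ by $\mu_1(\low y1)\mu_2(\low y2)$. Consequently $\mu_1:D^{ad}\to\mathrm{End}(Q)=Q\oo Q^*$ is $D$-linear. It also intertwines $S_D^2$ with conjugation by $\sigma$.

On the labels of $\alpha$ and $\beta$ we have
\[
h\rhd_1(x\oo x')=\low h1xS(\low h3)\oo\low h2x',\qquad\delta_1(x\oo x')=\low x1\oo\low x2\oo x' .
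\]
Hence $(\epsilon\oo1)\mu_1(hf)(x\oo1)=f(x)h$, and $\mu_1$ is injective.
\end{proof}

Let $I\subset\tilde D$ be the common annihilator of all $Q^{\oo i}$ with $i\geq0$. It is a biideal, and hence a Hopf ideal. As $\tilde D$ is finite-dimensional, $I$ is already the common annihilator of the $Q^{\oo i}$ with $0\leq i\leq i_0$, for some $i_0\geq1$.

\begin{proposition}\label{prop:pair}
If $\sigma E=E$ on $Q^{\oo i}$ for $1\leq i\leq i_0$, then $H$ has a pair in involution.
\end{proposition}
\begin{proof}
1.~We show that the Hopf algebra map $\varpi:D\to A=\tilde D/I$ is surjective. By hypothesis, $\varsigma E=E$ in $A$. Let $B=\varpi(D)$ have augmentation ideal $B^+$. The class of $1$ in the $A$-module $A/AB^+$ is $D$-invariant. Since $\epsilon(E)=1$, it is fixed by $E$, and therefore by $\varsigma$. As $D$ and $\varsigma$ generate $A$, this class spans $A/AB^+$. By Nichols--Zoeller, $A/AB^+$ has dimension $\dim A/\dim B$. So $A=B$.

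2.~Consider the subspace
\[
Y=\{y\in D\mid\varpi(\low y1)\oo\low y2=\varsigma\oo y\}.
\]
It satisfies $\Delta(Y)\subset Y\oo D$. Its dual is $\F_\varsigma\oo_{A^*}D^*$, where $A^*$ acts on $\F_\varsigma$ by evaluation at $\varsigma$. So $Y\neq0$, again by Nichols--Zoeller. By Lemma \ref{lem:ad}, $D^{ad}$ is an $A$-module. For $y\in Y$ and $x\in D$ this gives
\begin{align}\label{eq:y}
yx=\low y1xS_D(\low y2)\low y3=S_D^2(x)\,y .
\end{align}

3.~We show that $Y$ contains a grouplike. Let $y\in Y$. Since $\Delta(Y)\subset Y\oo D$, we have $\Delta(y)(x\oo1)=(S_D^2x\oo1)\Delta(y)$. Applying $\Delta$ to \eqref{eq:y} then gives
\[
S_D^2(\low x1)\low y1\oo\low y2\low x2=S_D^2(\low x1)\low y1\oo S_D^2(\low x2)\low y2 .
\]
We cancel $S^2_D(\low x1)$ with the antipode axiom and get $\Delta(y)(1\oo x)=(1\oo S_D^2x)\Delta(y)$. The universal $R$-matrix $\mathcal R$ is invariant under $S_D^2\oo S_D^2$. Hence
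\[
\Delta(y)\mathcal R=\mathcal R\Delta(y)=\Delta^{op}(y)\mathcal R .
\]
So $\Delta(y)$ is symmetric and lies in $Y\oo Y$. Thus $Y$ is a non-zero cocommutative coalgebra. As $\F$ is algebraically closed, it contains a grouplike $y=p\chi$.

The Yetter-Drinfeld condition gives $\chi h\chi^{-1}=A_\chi^{-1}(h)$ in $D$. By \eqref{eq:y} we conclude, as in \cite{KR}, that $S^2=A_p^{-1}A_\chi^{-1}$. So $(p^{-1},\chi^{-1})$ is a pair in involution.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Set $g_0=\max(5,i_0q_0+2)$. Theorem \ref{th:pair} shows that (i) implies (ii), and (ii) contains (iii). Assume (iii). By Lemma \ref{lem:cut}, the $\tilde D$-module $Q^{\oo i}$ is the module of a framing of $\Sigma_{iq_0}$. So Proposition \ref{prop:trace} gives the hypothesis of Proposition \ref{prop:pair}, and (i) follows.
\end{proof}

\subsection*{Concluding Remarks}

Theorem 4 gives a dichotomy. For a given finite-dimensional $H$, the framed action for $\Sigma_g$ extends projectively either for every genus or for only finitely many. In the second case, Theorem \ref{th:pair} and Radford's formula still give projective actions of all spin mapping class groups of surfaces with boundary.

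Two questions remain open. Our bound $g_0$ depends on $H$, and we do not know whether a uniform bound exists. We also do not know whether a \emph{linear} extension in large genus forces a \emph{modular} pair in involution. The book Hopf algebras without modular pairs in \cite{HK18} are natural test cases. Finally, we have not compared our actions for finite-dimensional $H$ with those arising from \cite{FSS,HSS}.

\end{document}
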